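\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that bond percolation\\ does not simulate site percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gladkov and Zimin that site percolation on a star with at least three leaves is not a limit of bond percolations. The proof uses no decision trees, couplings or correlation inequalities: we delete a fixed set of vertices, take a union bound, and average over the set. One application of Cauchy--Schwarz then gives the stronger inequality that they found by computer, as well as its later improvement by Gladkov.
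\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite or countable graph. In a \emph{Bernoulli bond percolation} $\mu$ on $G$, the edges are open independently, each with its own probability $p_e\in[0,1]$. In a \emph{Bernoulli site percolation} $\sigma$, the same is true of the vertices. Two vertices are \emph{connected} if an open path joins them. A site percolation comes with a set $V_{\mathrm{obs}}$ of \emph{observable} vertices, which are always open, and the two models are compared through the connections between these vertices.

\begin{definition}[Approximate simulation, \cite{GZ}]
Bond percolations $\mu_i$ on graphs $G_i=(V_i,E_i)$ \emph{approximately simulate} $\sigma$ if there are maps $f_i\colon V_{\mathrm{obs}}\to V_i$ with the following property. For every Boolean combination $\mathcal E$ of connections between observable vertices, the $\mu_i$-probability of the same combination for their images under $f_i$ tends to $\sigma(\mathcal E)$ as $i\to\infty$.
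\end{definition}

Every bond percolation can be rewritten as a site percolation \cite{Fis,FE}. For the opposite direction, the basic example is the star $K_{1,k}$ whose $k$ leaves are observable and whose centre is open with probability $p\in(0,1)$. It acts as a \emph{$k$-hyperedge}: the leaves are all connected with probability $p$, and otherwise no two of them are. Gladkov and Zimin \cite[Theorems~1.7 and~1.8]{GZ} proved the following result. They state it for $k=3$ and $k=4$, and the case $k=3$ implies all the others.

\begin{theorem}\label{thm:main}
For every $k\ge3$ and $p\in(0,1)$, no sequence of bond percolations approximately simulates site percolation on $K_{1,k}$.
\end{theorem}

\noindent
Theorem~\ref{thm:main} is deduced from its quantitative form, Theorem~\ref{thm:hyper}, in Section~\ref{sec:proof}. Sharper inequalities are proved in Section~\ref{sec:sharp}.

The case $k=4$ was derived in \cite{GZ} from the van den Berg--Kesten inequality \cite{BK}, following Hutchcroft \cite{Hut}. The harder case $k=3$ is also the obstacle that had to be bypassed in the disproof of the bunkbed conjecture \cite{GPZ}. The earlier proofs of it that we know, in \cite{GZ} and in Gladkov's sequel \cite{G}, rely on decision trees. The proof in \cite[Section~4]{GZ} takes two independent configurations and shows that exchanging them on a set of edges built by a decision tree preserves their joint law. It then designs three such trees and compares the resulting hybrid configurations.

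Our proof is a simplification of that one, and it keeps two things from it. These are the inequality~\eqref{eq:GZ} and the idea of stopping a path when it first reaches one of two clusters \cite[Proposition~4.8]{GZ}. The new step is Proposition~\ref{prop:key}, which applies this idea to a single configuration with a \emph{deterministic} set of vertices deleted. The second configuration, the exchange lemma and the three trees are then not needed. The only probabilistic fact we use is that disjoint sets of edges are independent.

\section{Preliminary remarks}\label{sec:prelim}

We follow the notation of \cite{GZ} for events. Vertices written next to each other are connected, and vertices separated by a bar are not. Thus any three vertices $a,b,c$ split the probability space into the events
\[
abc,\qquad ab|c,\qquad ac|b,\qquad a|bc,\qquad a|b|c .
\]
The \emph{cluster} $K_v$ is the set of vertices connected to $v$.

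It is enough to consider finite graphs. Indeed, exhaust a countable graph $G$ by finite subgraphs $G_n$. Two vertices are connected in $G$ if and only if they are connected in $G_n$ for all large $n$. Hence the probability of each partition of finitely many given vertices converges, and the inequalities \eqref{eq:st}, \eqref{eq:GZ} and \eqref{eq:sharp} below pass to the limit. In the proofs we therefore take $G$ to be finite.

For $W\subseteq V$, let $G-W$ be the graph obtained by deleting the vertices of $W$, and let $\mu_W$ be the restriction of $\mu$ to it. An edge \emph{touches} $W$ if it has an endpoint in $W$. The next lemma is the classical rule for conditioning on a cluster, used for instance in \cite{BHK,J}.

\begin{lemma}\label{lem:markov}
Let $v\in W\subseteq V$. The event $\{K_v=W\}$ depends only on the edges touching $W$. If an event $\mathcal E$ is determined by the clusters of vertices outside $W$, then
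\begin{equation}\label{eq:markov}
\mu(K_v=W)\,\mu_W(\mathcal E)=\mu(K_v=W\text{ and }\mathcal E).
\end{equation}
\end{lemma}

\begin{proof}
We have $K_v=W$ exactly when the open edges inside $W$ connect it and all edges leaving $W$ are closed. In that case each vertex outside $W$ has the same cluster in $G$ as in $G-W$. The clusters in $G-W$ depend only on the edges not touching $W$, so they are independent of $\{K_v=W\}$.
\end{proof}

\section{Simulating \boldmath\texorpdfstring{$k$}{k}-hyperedge for \texorpdfstring{$k\ge3$}{k>=3}}\label{sec:proof}

\begin{theorem}[{cf.\ \cite[Theorems~3.2 and~4.6]{GZ}}]\label{thm:hyper}
Let $\mu$ be a Bernoulli bond percolation on a graph with vertices $x_1,\dots,x_k$, where $k\ge3$. Put $s=\mu(x_1x_2\dots x_k)$ and $t=\mu(x_1|x_2|\dots|x_k)$. Then
\begin{equation}\label{eq:st}
st\le 1-s-t .
\end{equation}
In particular, for every $\delta>0$ we have $s\ge1-\delta$, or $t\ge1-\delta$, or $s+t<1-\delta/4$.
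\end{theorem}

Fix distinct vertices $a,b,c$. From now on the letters $A$, $B$ and $C$ range over the subsets of $V$ whose intersection with $\{a,b,c\}$ is $\{a\}$, $\{b\}$ and $\{c\}$, respectively. The proof rests on the following union bound.

\begin{proposition}\label{prop:key}
For every $A$,
\begin{equation}\label{eq:key}
\mu(ab\cup ac)\le \mu_A(bc)+\sum_C\mu_A(K_c=C)\,\mu_C(ab)+\sum_B\mu_A(K_b=B)\,\mu_B(ac).
\end{equation}
\end{proposition}

\begin{proof}
Sample a configuration on $G$, and let $K_b'$ and $K_c'$ be the clusters of $b$ and $c$ in its restriction to $G-A$. They coincide with probability $\mu_A(bc)$, and otherwise they are disjoint.

Suppose that they are disjoint and that an open path in $G$ leads from $a$ to $b$ or $c$. Stop this path at its first vertex in $K_b'\cup K_c'$. If that vertex is in $K_b'$, continue to $b$ along open edges inside $K_b'$. The resulting path avoids $K_c'$. So for some $C$,
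\[
K_c'=C\qquad\text{and}\qquad a\text{ is connected to }b\text{ in }G-C .
\]
For a fixed $C$, the first condition depends only on the edges touching $C$, and the second only on the other edges. Hence both hold with probability $\mu_A(K_c=C)\,\mu_C(ab)$. This gives the sum over $C$. The case where the path stops in $K_c'$ is symmetric and gives the sum over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
If two of the $x_i$ coincide, then $t=0$ and \eqref{eq:st} is trivial. Otherwise let $a,b,c$ be $x_1,x_2,x_3$. Multiply \eqref{eq:key} by $\mu(K_a=A)$ and sum over $A$. These weights add up to $\mu(a|b\cap a|c)$. By \eqref{eq:markov}, the first term on the right becomes $\mu(a|bc)$, and the second becomes
\begin{equation}\label{eq:second}
\sum_C\sum_A\mu(K_a=A\text{ and }K_c=C)\,\mu_C(ab)\le\sum_C\mu(K_c=C)\,\mu_C(ab)=\mu(ab|c).
\end{equation}
In the same way the third becomes at most $\mu(ac|b)$. This proves the Gladkov--Zimin inequality
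\begin{equation}\label{eq:GZ}
\mu(a|b\cap a|c)\,\mu(ab\cup ac)\le\mu(a|bc)+\mu(ab|c)+\mu(ac|b).
\end{equation}
Its left side is at least $ts$. The three events on the right are disjoint from each other, from $x_1x_2\dots x_k$ and from $x_1|x_2|\dots|x_k$. So the right side is at most $1-s-t$, and \eqref{eq:st} follows.

For the last claim put $m=1-s-t$. As \eqref{eq:st} is symmetric, we may assume $s\le t$. If $t\ge1/3$, then \eqref{eq:st} gives $s\le3m$. If $t<1/3$, then $s<1/3<m$. In both cases $1-t=s+m\le4m$, so $t<1-\delta$ implies $m>\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an approximating sequence, apply \eqref{eq:st} to the images of the $k$ leaves. Then $s\to p$ and $t\to1-p$, so $p(1-p)\le0$, a contradiction.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:key} uses that a path avoiding the vertices of $C$ contains no edge touching $C$. This is the one place where it matters that an edge has only two endpoints. A step from $a$ to $b$ through the hyperedge $\{a,b,c\}$ avoids the vertex $c$, but the hyperedge touches it. If this single hyperedge is open with probability $p$, the left side of \eqref{eq:key} is $p$ and the right side is $0$.
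\end{remark}

\section{Simulating 3-hyperedge: sharper inequalities}\label{sec:sharp}

This section is not needed for Theorem~\ref{thm:main}. Evaluating the sum over $A$ in \eqref{eq:second} exactly gives the following refinement of \eqref{eq:GZ}, which is due to Gladkov \cite[Lemma~1.2]{G} in an equivalent form. The use of Cauchy--Schwarz also comes from \cite{G}, where it is applied to decision trees.

\begin{theorem}\label{thm:sharp}
For any Bernoulli bond percolation $\mu$ and distinct vertices $a,b,c$,
\begin{equation}\label{eq:sharp}
\mu(a|b\cap a|c)\,\mu(ab\cup ac)\le\mu(a|bc)+\mu(ab|c)+\mu(ac|b)
-\frac{\mu(ab|c)^2}{\mu(a|c\cap b|c)}-\frac{\mu(ac|b)^2}{\mu(a|b\cap b|c)},
\end{equation}
where $0/0$ is read as $0$.
\end{theorem}

\begin{proof}
For every $C$, equation \eqref{eq:markov} gives
\[
\sum_A\mu(K_a=A\text{ and }K_c=C)=\mu(K_c=C\text{ and }a|b)=\mu(K_c=C)\bigl(1-\mu_C(ab)\bigr).
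\]
Hence the left side of \eqref{eq:second} equals $\mu(ab|c)-\sum_C\mu(K_c=C)\,\mu_C(ab)^2$. By Cauchy--Schwarz,
\[
\mu(ab|c)^2=\Bigl(\sum_C\mu(K_c=C)\,\mu_C(ab)\Bigr)^2\le\mu(a|c\cap b|c)\sum_C\mu(K_c=C)\,\mu_C(ab)^2 .
\]
So the bound in \eqref{eq:second} improves by the first fraction in \eqref{eq:sharp}. Exchanging $b$ and $c$ gives the second fraction.
\end{proof}

\begin{remark}
Replacing both denominators in \eqref{eq:sharp} by $1$ gives \cite[Proposition~5.4]{GZ}, which was found by a computer search and proved through linear programming duality. To recover the form in \cite{G}, put $t=\mu(a|b|c)$ and apply the identity $u-\frac{u^2}{t+u}=t-\frac{t^2}{t+u}$ to $u=\mu(ab|c)$ and $u=\mu(ac|b)$. Since $\mu(a|bc)=\mu(a|b\cap a|c)-t$, inequality \eqref{eq:sharp} becomes
\[
\frac{t^2}{\mu(a|c\cap b|c)}+\frac{t^2}{\mu(a|b\cap b|c)}\le t+\mu(a|b\cap a|c)^2 .
\]
(In \cite{G}, the event that $a$ is separated from both $b$ and $c$ is written $a|b\cup a|c$.) Gladkov used this inequality to prove \cite[Conjecture~6.2]{GZ}.
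\end{remark}

\section{Further questions}

Inequality \eqref{eq:sharp} is an equality when the only edge of $G$ joins $a$ and $b$. Still, our argument does not determine the supremum of $\min\bigl(\mu(abc),\mu(a|b|c)\bigr)$ over all bond percolations, which Gladkov and Zimin call $\alpha_3$. Nor does it answer the following question, which is their Conjecture~6.3.

\begin{question}
Does $\mu(abc)-\mu(ac)\mu(bc)$ tend to $0$ as $\mu(ab|c)\to0$, uniformly over all bond percolations?
\end{question}

\begin{thebibliography}{BHK06}

\bibitem[BHK06]{BHK}
Jacob van den Berg, Olle H\"aggstr\"om and Jeff Kahn.
Some conditional correlation inequalities for percolation and related processes.
\emph{Random Structures \& Algorithms} \textbf{29} (2006), 417--435.

\bibitem[BK85]{BK}
Jacob van den Berg and Harry Kesten.
Inequalities with applications to percolation and reliability.
\emph{J. Appl. Probab.} \textbf{22} (1985), 556--569.

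\bibitem[F61]{Fis}
Michael E. Fisher.
Critical probabilities for cluster size and percolation problems.
\emph{J. Mathematical Phys.} \textbf{2} (1961), 620--627.

\bibitem[FE61]{FE}
Michael E. Fisher and John W. Essam.
Some cluster size and percolation problems.
\emph{J. Mathematical Phys.} \textbf{2} (1961), 609--619.

\bibitem[G24]{G}
Nikita Gladkov.
Percolation inequalities and decision trees.
arXiv:2408.08457, 2024.

\bibitem[GPZ25]{GPZ}
Nikita Gladkov, Igor Pak and Aleksandr Zimin.
The bunkbed conjecture is false.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{122} (2025); arXiv:2410.02545.

\bibitem[GZ24]{GZ}
Nikita Gladkov and Alexander P. Zimin.
Bond percolation does not simulate site percolation.
arXiv:2404.08873, 2024. Statement numbers refer to the revised version.

\bibitem[H21]{Hut}
Tom Hutchcroft.
Power-law bounds for critical long-range percolation below the upper-critical dimension.
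\emph{Probab. Theory Related Fields} \textbf{181} (2021), 533--570.

\bibitem[J26]{J}
Joost Jorritsma.
Exploration-based proof of the Kozma--Nitzan inequality.
arXiv:2612.12949, 2026.

\end{thebibliography}
\end{document}
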